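\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\rr{\mathbb R}
\def\rp{\mathbb{RP}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\title{On projective $T$-billiards and the Joachimsthal identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strictly convex body $T\subset\rr^n$ defines a reflection law in any other
convex body: the law of the $T$-billiard, or Minkowski billiard. A.~Glutsyuk
proved that this law is projective only when $T$ is an ellipsoid, and that a
germ of hypersurface with the same property lies in a quadric. A simpler proof
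was then found by A.~Glutsyuk and V.~Matveev. We give a still shorter proof,
which is the same in all dimensions, for germs and for closed hypersurfaces.
Differentiating the projectivity condition once shows that the normal field
$N=\kappa^{-1/(n+1)}\vec n$, where $\kappa$ is the Gaussian curvature,
satisfies the Joachimsthal identity $\la N(A)+N(B),A-B\ra=0$. Linear algebra
turns this identity into the equation of a quadric. With the curvature replaced
by the heights of caps of equal volume, the proof works in the class $C^1$.
\end{abstract}

\tableofcontents

\section{$T$-billiards and projective billiards. Introduction and main results}

Let $K,T\subset\rr^n$, $n\geq2$, be bounded strictly convex open sets with
$C^1$-smooth boundaries. We write $\vec n$ for exterior unit normals, and $[w]$
for the point of $\rp^{n-1}$ represented by a vector $w\neq0$. The
characteristics of the standard symplectic form on $\partial(K\times T)$
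project to broken lines in $\overline K$, which obey the following law, see
\cite{ako,ao}.

\begin{definition}\label{deft}
Suppose that an oriented line leaves $K$ at a point $q\in\partial K$. Its
direction is $\vec n(A)$ for a unique $A\in\partial T$. The line through $A$
parallel to $\vec n(q)$ meets $\partial T$ at one more point $B$. In the
\emph{$T$-billiard in $K$}, the reflected line issues from $q$ in the direction
$\vec n(B)$.
\end{definition}

A ball $T$ gives the usual billiard, and a centrally symmetric $T$ gives the
Minkowski billiard of E.~Gutkin and S.~Tabachnikov \cite{gt}. The relation of
$T$-billiards to the conjectures of Viterbo and Mahler is explained in
\cite{ako}. Another generalization of the usual law is due to S.~Tabachnikov.

\begin{definition}[\cite{tab}]
A reflection law in $K$ is \emph{projective} if at each $q\in\partial K$ it
acts on directions by a linear involution of $\rr^n$ whose space of fixed
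vectors is $T_q\partial K$.
\end{definition}

A.~Glutsyuk \cite{gl} found all the bodies $T$ whose reflection law is
projective. Our purpose is to give a short self-contained proof of his theorem.
It is stated in Subsection~\ref{ssmain}, and the earlier proofs are discussed
in Subsection~\ref{sshist}.

\subsection{Main results. Projectivity characterizes quadrics}\label{ssmain}

We begin with the easy direction, which is known \cite[proposition 1.8]{gl}.

\begin{proposition}
If $T$ is an ellipsoid, then there is a scalar product on $\rr^n$ for which all
the $T$-billiards are usual billiards. In particular, they are projective.
\end{proposition}

\begin{proof}
After a translation, $\partial T=\{\la SX,X\ra=1\}$ with $S$ symmetric and
positive definite, and $SA$ is an exterior normal at $A$. If $A$ and $B=A+tv$,
$t\neq0$, lie in $\partial T$, then $2\la SA,v\ra+t\la Sv,v\ra=0$. Hence
\[
SB=SA-2\,\frac{\la SA,v\ra}{\la Sv,v\ra}\,Sv .
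\]
This is the orthogonal reflection of $SA$ in the hyperplane
$\{\la\cdot,v\ra=0\}$ for the scalar product $\la S^{-1}\cdot,\cdot\ra$.
\end{proof}

The converse is \cite[theorem 1.10]{gl}, where $C^6$-smoothness is assumed.

\begin{theorem}\label{tglob}
Let $\partial T$ be $C^2$-smooth with positive definite second fundamental
form. If the $T$-billiard in some body $K$ is projective, then $T$ is an
ellipsoid.
\end{theorem}

This theorem has a local version that does not involve $K$. By a \emph{strictly
convex hypersurface} $\alpha$ we mean either the boundary of a body $T$ as
above (the \emph{closed} case), or the graph of a strictly convex
$C^1$-function on an open ball in $\rr^{n-1}$, with $\vec n$ pointing out of
the epigraph. Germs are represented by such graphs. A \emph{chord} is a segment
joining two distinct points of $\alpha$. Recall that a line meets $\alpha$ at
most twice, that the Gauss map $\vec n:\alpha\to S^{n-1}$ is open (it is
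continuous and injective), and that
\begin{equation}\label{conv}
\la\vec n(A),A-B\ra>0\quad\text{for all distinct } A,B\in\alpha.
\end{equation}
In particular, a chord is transversal to $\alpha$ at both ends.

\begin{definition}\label{defp}
A strictly convex hypersurface $\alpha$ satisfies the \emph{projectivity
condition} if for every unit vector $v$ parallel to a chord there is a
projective involution $J_v$ of $\rp^{n-1}$ such that
\[
J_v[\vec n(A)]=[\vec n(B)]
\]
whenever a line parallel to $v$ meets $\alpha$ at the points $A$ and $B$. The
case $A=B$ of a tangent line is included. A germ satisfies the condition if
some representative does; then all smaller representatives do too.
\end{definition}

The next theorem contains \cite[theorem 1.12]{gl}.

\begin{theorem}\label{tloc}
Let $\alpha\subset\rr^n$ be a $C^2$-smooth strictly convex hypersurface, closed
or a germ, with positive definite second fundamental form. If $\alpha$
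satisfies the projectivity condition, then it lies in a quadric. In the closed
case it is an ellipsoid.
\end{theorem}

Theorem~\ref{tglob} follows from Theorem~\ref{tloc} with $\alpha=\partial T$.
Indeed, every unit vector $v$ equals $\vec n(q)$ for some $q\in\partial K$, and
by Definition~\ref{deft} the projectivization of the reflection at $q$ serves
as $J_v$.

We also recover the regularity achieved in \cite{gm}.

\medskip
\noindent\textbf{Addendum to Theorems \ref{tglob} and \ref{tloc}.}
\emph{Both theorems hold for strictly convex hypersurfaces of class $C^1$, with
no assumption on the curvature.}

\subsection{Earlier proofs and related results}\label{sshist}

The original proof \cite{gl} compares each planar section of $\alpha$ with its
osculating conic up to the fifth order, using an auxiliary osculating quadric
when $n\geq3$. It then applies the theorem that a hypersurface with conic
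planar sections is a quadric.

The closest work to ours is the simpler $C^1$ proof of A.~Glutsyuk and
V.~Matveev \cite{gm}. They first show that the exchange of the ends of parallel
chords extends to an affine involution. For closed $\alpha$ they conclude by
means of the Binet--Legendre metric. For germs of curves they obtain a
one-parameter affine group as a limit of products of the involutions, and
classify its orbits. Germs in dimension $n\geq3$ need a further argument with
the Binet--Legendre metric of a hyperplane section. They also prove a more
general theorem on pairs of germs, with directions confined to a small open
set, which we do not treat.

Our Proposition~\ref{pslope} is the first step of \cite{gm} in differential
form. It says that the midpoints of parallel chords lie locally in a
hyperplane. For closed $\alpha$ this is the hypothesis of the classical
Bertrand--Brunn characterization of ellipsoids (see \cite{sol}), which we do
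not use.

After this step we take a different route, through the identity
\begin{equation}\label{joa}
\la N(A)+N(B),A-B\ra=0\quad\text{for all } A,B\in\alpha,
\end{equation}
where $N$ is a non-vanishing normal field. It underlies the Joachimsthal
integral of the billiard in an ellipsoid. M.~Arnold and S.~Tabachnikov
\cite{at} proved that (\ref{joa}) characterizes quadrics, by a fifth order
expansion in the plane followed by passage to planar sections. The resemblance
of their result to Theorem~\ref{tloc} is noted in \cite[remark 1.13]{gl}. We
deduce (\ref{joa}) from the projectivity condition, and reprove their
characterization by linear algebra alone (Lemma~\ref{lalg}).

Two ingredients are borrowed. The field $N$ that we use is the affine conormal
of Blaschke \cite{bl}; for $n=2$ it also emerges from the computation in
\cite{at}. The argument of Lemma~\ref{lalg} is a real counterpart of the way
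Segre's theorem on finite ovals \cite{seg} is derived from his lemma of
tangents by S.~Ball and M.~Lavrauw \cite[section 15]{bala}. None of the results
cited in this subsection is used in the proofs.

\section{Proof of Theorem \ref{tloc} in all dimensions}

\subsection{Plan of proof}

In Subsection~\ref{ssjoa} we show that the slopes of $\alpha$ at the two ends
of parallel chords have constant sum. Differentiating this relation gives
(\ref{joa}). In Subsection~\ref{ssalg} we show that (\ref{joa}) forces $N$ to
be an affine map, after which (\ref{joa}) with $B$ fixed is a quadratic
equation for $A$.

\subsection{Proof of the Joachimsthal identity}\label{ssjoa}

Fix a unit vector $v$ parallel to a chord, and orthonormal coordinates
$(x,t)\in\rr^{n-1}\times\rr$ in which $v=(0,1)$. Let $\Omega$ be the set of
those $x$ over which $\alpha$ has two points, and denote these points by
$(x,f_-(x))$ and $(x,f_+(x))$, with $f_-<f_+$. By transversality, $\Omega$ is
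open and the functions $f_\pm$ are as smooth as $\alpha$. Locally, $f_-$ is
strictly convex and $f_+$ is strictly concave.

\begin{proposition}\label{pslope}
If a strictly convex $C^1$-smooth hypersurface $\alpha$ satisfies the
projectivity condition, then $\nabla f_++\nabla f_-$ is constant on $\Omega$.
\end{proposition}

\begin{proof}
Let $H\subset\rp^{n-1}$ be the projectivization of $v^\perp$. The vector $v$ is
tangent to $\alpha$ at some point: this is clear in the closed case, and
follows from the mean value theorem for a graph. The involution $J_v$ fixes the
normal lines at all such points. Since the Gauss map is open, $J_v$ is the
identity on a non-empty open subset of $H$, and hence on $H$. So in the affine
chart $\xi\mapsto[\xi:-1]$ on $\rp^{n-1}\setminus H$ it has the form
$\xi\mapsto\lambda\xi+c$ with a scalar $\lambda$, and $\lambda^2=1$.

The normal lines at the points $(x,f_\pm(x))$ are $[\nabla f_\pm(x):-1]$.
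Therefore $\nabla f_+=\lambda\nabla f_-+c$. Since $f_-$ is strictly convex and
$f_+$ is strictly concave, $\lambda=-1$.
\end{proof}

\begin{lemma}\label{ljoa}
Under the assumptions of Theorem~\ref{tloc}, let $\kappa>0$ be the Gaussian
curvature of $\alpha$, that is, the product of its principal curvatures. Then
the field $N=\kappa^{-1/(n+1)}\vec n$ satisfies \eqref{joa}.
\end{lemma}

\begin{proof}
Let $A\neq B$, and take $v$ parallel to $AB$. On the graph of $f=f_\pm$ one has
\[
\kappa=\frac{|\det\Hess f|}{(1+|\nabla f|^2)^{(n+1)/2}},\qquad
|\la\vec n,v\ra|=\frac1{(1+|\nabla f|^2)^{1/2}},
\]
and consequently
\[
|\la N,v\ra|=|\det\Hess f|^{-1/(n+1)}.
\]
Proposition~\ref{pslope} gives $\Hess f_+=-\Hess f_-$. Thus the numbers
$\la N(A),v\ra$ and $\la N(B),v\ra$ have the same absolute value. By
(\ref{conv}) their signs are opposite, which proves (\ref{joa}).
\end{proof}

\subsection{From the identity to the quadric}\label{ssalg}

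\begin{lemma}\label{lalg}
Let a set $\alpha\subset\rr^n$ lie in no hyperplane, and let a map
$N:\alpha\to\rr^n\setminus\{0\}$ satisfy \eqref{joa}. Place the origin at a
point of $\alpha$ and set $b=N(0)$. Then there is a linear operator $S$ such
that
\begin{equation}\label{quad}
N(A)=SA+b,\qquad \la SA,A\ra+2\la b,A\ra=0\qquad\text{for all } A\in\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Put $M=N-b$. Identity (\ref{joa}) with $B=0$ reads
\begin{equation}\label{zero}
\la M(A)+2b,A\ra=0\quad\text{for all } A\in\alpha.
\end{equation}
Expanding (\ref{joa}) and using (\ref{zero}) at $A$ and at $B$, we get
\[
\la M(A),B\ra=\la M(B),A\ra .
\]
Choose a basis $B_1,\dots,B_n$ of $\rr^n$ consisting of points of $\alpha$, and
define $S$ by the equations $\la SX,B_i\ra=\la M(B_i),X\ra$, $i=1,\dots,n$. The
last display with $B=B_i$ shows that $M(A)=SA$ on $\alpha$. Substituting this
into (\ref{zero}) gives (\ref{quad}).
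\end{proof}

\begin{proof}[Proof of Theorem \ref{tloc}]
A strictly convex hypersurface lies in no hyperplane. By Lemmas~\ref{ljoa} and
\ref{lalg}, $\alpha$ satisfies the quadratic equation in (\ref{quad}). This
equation is non-trivial, since $b\neq0$. So $\alpha$ lies in a quadric.

If $\alpha$ is closed, then every vector is proportional to $A-B$ for some
chord $AB$, and
\[
\la S(A-B),A-B\ra=\la N(A),A-B\ra+\la N(B),B-A\ra>0
\]
by (\ref{conv}). Hence the quadric is an ellipsoid. It contains the closed
hypersurface $\alpha$, and therefore coincides with it.
\end{proof}

\section{Proof of the addendum: hypersurfaces of class $C^1$}

Theorems~\ref{tglob} and \ref{tloc} are now proved, and this section is needed
only for the addendum. Second derivatives were used only in Lemma~\ref{ljoa},
so it suffices to prove the following substitute.

\begin{lemma}\label{lcap}
Let a strictly convex $C^1$-smooth hypersurface $\alpha$ satisfy the
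projectivity condition. Then some positive multiple $N$ of $\vec n$ satisfies
\eqref{joa} on $\alpha'$, where $\alpha'=\alpha$ in the closed case, and
$\alpha'$ is a sufficiently small representative in the case of a germ.
\end{lemma}

\begin{proof}
For $A\in\alpha$ put $d_A(X)=\la\vec n(A),A-X\ra$. This is the signed distance
from $X$ to the tangent hyperplane at $A$. In Step 1 we choose a compact convex
body $W$, a convex open set $U\subset W$ and a number
$\varepsilon\in(0,\vol W)$, such that $\alpha'\subset W$ and $d_A\geq0$ on $W$.
Then for each $A\in\alpha'$ there is a unique $r(A)>0$ for which the \emph{cap}
\[
W_A=W\cap\{d_A\leq r(A)\}
\]
has volume $\varepsilon$. Our choice will have two properties.
\begin{itemize}
\item[(i)] Every chord of $\alpha'$ meets $U$, and every line that is parallel
to such a chord and meets $U$ intersects $W$ along a chord of $\alpha$.
\item[(ii)] $W_A\subset\overline U$ for every $A\in\alpha'$.
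\end{itemize}

\emph{Step 1: the choice of $W$, $U$ and $\varepsilon$.} If
$\alpha=\partial T$, take $W=\overline T$, $U=T$ and
$\varepsilon=\frac12\vol T$.

For a germ, choose orthonormal coordinates $(y,z)\in\rr^{n-1}\times\rr$ in
which $\alpha=\{z=h(y)\}$, where $h$ is strictly convex, $h(0)=0$ and
$\nabla h(0)=0$. Put $W(s)=\{h(y)\leq z\leq s\}$. Fix $\delta>0$ so small that
$W(4\delta)$ is compact, and take
\[
W=W(4\delta),\qquad U=\operatorname{int}W(3\delta),\qquad
\varepsilon=\vol W(\delta).
\]
Let $\alpha'\subset W(\delta)$ be the graph of $h$ over a small ball centered
at $0$. Its chords meet $U$, by strict convexity. As the ball shrinks, their
slopes tend to zero. So we may assume that a parallel line meeting $U$ misses
the face $W\cap\{z=4\delta\}$, which gives (i). We may also assume that
$|d_A-z|<\delta$ on $W$ for all $A\in\alpha'$. Then
\[
W(\delta)\subset W\cap\{d_A\leq2\delta\}\subset W(3\delta).
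\]
The first inclusion gives $r(A)\leq2\delta$, and the second one then gives
(ii).

\emph{Step 2: the field $N=\vec n/r$ satisfies \eqref{joa}.} Take distinct
$A,B\in\alpha'$, and use the notation of Subsection~\ref{ssjoa} with $v$
parallel to $AB$. By (i), the projection of $U$ along $v$ is a convex open
subset $\Omega'\subset\Omega$ containing the projection of $AB$. By
Proposition~\ref{pslope}, $f_++f_-$ coincides on $\Omega'$ with an affine
function $m$. The volume-preserving affine involution
\[
\sigma(x,t)=(x,m(x)-t)
\]
exchanges the graphs of $f_+$ and $f_-$ over $\Omega'$. Hence it maps
$\overline U$ into $W$, and it exchanges $A$ and $B$ together with their
tangent hyperplanes. Therefore $d_B\circ\sigma=\mu\,d_A$ for a constant $\mu$.
Evaluating at $B$ gives $\mu=d_B(A)/d_A(B)>0$.

By (ii), the set $\sigma(W_A)$, of volume $\varepsilon$, lies in
$W\cap\{d_B\leq\mu\,r(A)\}$. Thus $\mu\,r(A)\geq r(B)$, that is,
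\[
\frac{d_B(A)}{r(B)}\geq\frac{d_A(B)}{r(A)}.
\]
Interchanging $A$ and $B$ gives the opposite inequality. So
$\la N(B),B-A\ra=\la N(A),A-B\ra$, which is (\ref{joa}).
\end{proof}

The argument of Subsection~\ref{ssalg}, applied to $\alpha'$ with
Lemma~\ref{lcap} in place of Lemma~\ref{ljoa}, proves the addendum.

\begin{thebibliography}{99}

\bibitem{at} Arnold, M.; Tabachnikov, S. \emph{Remarks on Joachimsthal integral
and Poritsky property.} Arnold Math. J. \textbf{7} (2021), 483--491.

\bibitem{ako} Artstein-Avidan, S.; Karasev, R.; Ostrover, Y. \emph{From
symplectic measurements to the Mahler conjecture.} Duke Math. J. \textbf{163}
(2014), 2003--2022.

\bibitem{ao} Artstein-Avidan, S.; Ostrover, Y. \emph{Bounds for Minkowski
billiard trajectories in convex bodies.} Int. Math. Res. Not. \textbf{2014}
(2014), No. 1, 165--193.

\bibitem{bala} Ball, S.; Lavrauw, M. \emph{Arcs in finite projective spaces.}
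arXiv:1908.10772.

\bibitem{bl} Blaschke, W. \emph{Vorlesungen \"uber Differentialgeometrie II.
Affine Differentialgeometrie.} Springer, Berlin, 1923.

\bibitem{gl} Glutsyuk, A. \emph{On Hamiltonian projective billiards on
boundaries of products of convex bodies.} Trudy Mat. Inst. Steklova
\textbf{327} (2024), 44--62; arXiv:2405.13258.

\bibitem{gm} Glutsyuk, A.; Matveev, V.\,S. \emph{If a Minkowski billiard is
projective, it is the standard billiard.} Mat. Sb. \textbf{216} (2025), No. 5,
64--82; arXiv:2407.20159.

\bibitem{gt} Gutkin, E.; Tabachnikov, S. \emph{Billiards in Finsler and
Minkowski geometries.} J. Geom. Phys. \textbf{40} (2002), 277--301.

\bibitem{seg} Segre, B. \emph{Ovals in a finite projective plane.} Canad. J.
Math. \textbf{7} (1955), 414--416.

\bibitem{sol} Soltan, V. \emph{Convex solids with planar midsurfaces.} Proc.
Amer. Math. Soc. \textbf{136} (2008), 1071--1081.

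\bibitem{tab} Tabachnikov, S. \emph{Introducing projective billiards.} Ergod.
Th. Dynam. Sys. \textbf{17} (1997), 957--976.

\end{thebibliography}
\end{document}
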